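\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,bm,esint}
\usepackage[left=3.1cm,right=3.1cm,top=3.5cm,bottom=3.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SV}{\mathbb{S}_{\V}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\bala}{\mathscr{B}}
\newcommand{\GM}{\mathscr{G}}
\newcommand{\lebn}{\mathscr{L}^{n}}
\newcommand{\epy}{\bm{\varepsilon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\q}{\mathsf{q}}
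\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\allowdisplaybreaks

\begin{document}
\title[Convex constraints and Hardy space errors]{PDE constrained Young measures with convex constraints and with errors in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cala$ be a constant rank operator of order $k$ with spanning wave cone. For every closed convex set $K$, bounded or not, we determine the generalized Young measures generated by $\cala$-free fields that approach $K$ uniformly in the sphere compactification. We also show that the Jensen inequalities for $\cala$-free Young measures persist when the equation holds only up to errors that vanish in $\WW^{-k,1}$, or in a Hardy--Sobolev space of order $-k$ and any exponent $p>0$.
\end{abstract}

\maketitle

\section{Introduction}

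A generalized Young measure \cite{DPM,AlBo} records the oscillations and the concentrations of a sequence that is bounded in $\LL^1$. Kinderlehrer and Pedregal \cite{KP} found that the oscillations of gradients are described by Jensen's inequality for quasiconvex integrands. Fonseca and M\"uller \cite{FM} extended this to fields satisfying an equation $\cala v=0$ of constant rank. Concentration in $\LL^1$ was included by Kristensen and Rindler \cite{KRin} for gradients, and by Kristensen and Rai\c{t}\u{a} \cite[Theorem~1.1]{KR} and Arroyo-Rabasa \cite{AR} for constant rank operators; see also \cite{Sca}. These last results leave open one question in each direction of the equivalence.

The first concerns the values of the generating sequence. Fields in applications often obey a convex constraint $v(x)\in K$, such as a yield condition or positivity of a matrix. If a Young measure lives on $K$, then its generating sequences approach $K$ in $\LL^1$, but \cite{KR,AR} give no pointwise control. For gradients and compact $K$ such control is provided by M\"uller's sharp form \cite{Mu} of Zhang's lemma \cite{Zh}. Related truncations for other operators are in \cite{Ga,BGS}, and lower semicontinuity under convex constraints was studied in \cite{SW} for sequences of high integrability. None of these results allows for concentration in $\LL^1$, which requires $K$ to be unbounded.

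The second question is how accurately the equation must hold. If $\cala$ has order $k$, the Jensen inequalities are known when $\cala v_j\to0$ in $\WW^{-k,q}$ for some $q>1$ \cite{ARDPR,KR,AR,Sca}. The natural exponent for sequences bounded in $\LL^1$ is $q=1$: it arises, for instance, if $\cala_jv_j=0$ for operators $\cala_j$ whose constant coefficients converge to those of $\cala$. At this exponent the projection onto $\cala$-free fields is in general unbounded.

We answer both questions in the setting of \cite{KR}. Thus $\cala$ has constant rank, its wave cone $\Lambda$ spans the space of values $\V$, and $\bala$ is a potential for $\cala$, of order $l$. The set $\Omega\subset\R^n$, $n\geq2$, is open and bounded with $\lebn(\partial\Omega)=0$. For a non-empty closed convex set $K\subset\V$ we put
\[
K^\infty=\{y\in\V:\ K+y\subset K\},\qquad \varrho_K(z)=\frac{\dist(z,K)}{1+|z|}.
\]
A Young measure $\nu=(\nu_x,\lambda,\nu_x^\infty)$ is \emph{carried by $K$} if $\nu_x$ is supported in $K$ for $\lebn$-a.e.\ $x$ and $\nu_x^\infty$ is supported in $K^\infty$ for $\lambda$-a.e.\ $x$. The space $\hh^{-k,p}$ is defined like $\WW^{-k,p}$, with the local Hardy space in place of $\LL^p$. Convergence in $\WW^{-k,q}_\loc$ for some $q\geq1$ implies convergence in $\hh^{-k,p}_\loc$ for all $p\in(0,1)$. Section~\ref{sec:prel} has the remaining terminology.

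\begin{theorem}\label{main}
Let $\nu$ be a Young measure on $\Omega$ with $\lambda(\partial\Omega)=0$ and barycentre $v$. Let $K\subset\V$ be non-empty, closed and convex, and let $0<p<1$. Consider the following statements.
\begin{enumerate}
\item[(a)] $\nu$ is generated by measures $v_j$ with $\cala v_j\to0$ in $\hh^{-k,p}_\loc(\Omega)$ and $\int_\Omega\dist(v_j,K)\to0$.
\item[(b)] $\cala v=0$, $\nu$ is carried by $K$, and for $\lebn$-a.e.\ $x\in\Omega$ we have
\begin{equation}\label{jensen}
f\bigl(\overline\nu_x+\lambda^a(x)\overline\nu_x^\infty\bigr)\leq\int_\V f\dd\nu_x+\lambda^a(x)\int_{\SV}f^\infty\dd\nu_x^\infty
\end{equation}
for all $\cala$-quasiconvex $f\colon\V\to\R$ of linear growth.
\item[(c)] $\nu$ is generated by fields $v_j\in(\LL^1\cap\LL^\infty_\loc)(\Omega,\V)$ with
\[
\cala v_j=0\ \text{ in }\Omega\qquad\text{and}\qquad\|\varrho_K(v_j)\|_{\LL^\infty(\Omega)}\to0.
\]
\end{enumerate}
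Then {\rm(a)} and {\rm(b)} are equivalent, and {\rm(c)} holds if and only if {\rm(b)} holds and
\begin{equation}\label{dich}
K^\infty\cap\Lambda\neq\{0\}\qquad\text{or}\qquad\lambda=0.
\end{equation}

Suppose that {\rm(c)} holds, and that either $K=\V$ or $K$ contains no line with direction in $\Lambda$. Then the fields in {\rm(c)} can be taken smooth. Moreover, if $v$ is extended outside $\Omega$ by a constant in $K$ and $\phi_j\wstar\delta_0$ are standard mollifiers, then there are $u_j\in\CC_c^\infty(\Omega,\U)$ with $\|u_j\|_{\CC^{l-1}}\to0$ such that $\phi_j*v+\bala u_j$ generates $\nu$ and $\sup_\Omega\varrho_K(\phi_j*v+\bala u_j)\to0$.
\end{theorem}

For $K=\V$ this contains the characterization in \cite{KR}. The theorem is sharp in several respects. The weight $1+|z|$ in $\varrho_K$ cannot be replaced by any smaller power, so one cannot in general require $v_j\in K$. The spanning assumption, which can be removed when $q>1$ \cite{AR}, is necessary already for errors in $\WW^{-k,1}$. Finally, the Hardy space cannot be replaced by $\LL^p$.

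Our main tool is a smoothing operator that preserves the equation exactly and is close, at every point, to the Poisson integral taken at a variable height. Mollification with a variable radius is also the idea of \cite{Mu}, and the use of maximal functions to select the set to be modified goes back to \cite{AF}. We use the operator to replace the concentration part of a homogeneous Young measure by one that is supported in $\Lambda\cap K^\infty$, without changing the oscillation part (Proposition~\ref{reduction}). This step is related to Bouchitt\'e's vanishing mass conjecture, proved for first order operators by Gennaioli and Rindler \cite{GR}, and it uses ellipticity in the manner of De Philippis and Rindler \cite{DPR}. The original concentration is then restored by the convexity theorem of Kirchheim and Kristensen \cite{KK}; compare \cite{KR,ANV}. Under the constraint this requires a direction in $\Lambda\cap K^\infty$, which explains \eqref{dich}.

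Section~\ref{sec:prel} collects notation and the results that we quote. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and its sharpness is discussed in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prel}

We write $\X=(-\frac12,\frac12)^n$ and $\phi_t=t^{-n}\phi(\cdot/t)$. Periodic means $\mathbb Z^n$-periodic. The Lebesgue decomposition of a measure is written $v=v^a\lebn+v^s$.

\subsection{Young measures}
We refer to \cite{KRin,KR} for this material. Let $\widehat\V$ be the compactification of $\V$ by the unit sphere $\SV$, identified with the closed unit ball through $z\mapsto z/(1+|z|)$. The space $\E$ consists of the integrands $\Phi$ for which $\Phi(x,z)/(1+|z|)$ extends continuously to $\overline\Omega\times\widehat\V$, with the supremum norm of this extension. The boundary values of the extension define the positively $1$-homogeneous integrand $\Phi^\infty$.

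A Young measure consists of $\lambda\in\mathcal M^+(\overline\Omega)$ and of measurable families of probability measures $\nu_x$ on $\V$ and $\nu_x^\infty$ on $\SV$, with $\int_\Omega\langle\nu_x,|\cdot|\rangle\dd x<\infty$. It acts on $\E$ by
\[
\langle\nu,\Phi\rangle=\int_\Omega\langle\nu_x,\Phi(x,\cdot)\rangle\dd x+\int_{\overline\Omega}\langle\nu_x^\infty,\Phi^\infty(x,\cdot)\rangle\dd\lambda(x).
\]
Its barycentre is $\overline\nu_x\lebn+\overline\nu_x^\infty\lambda$, where a bar denotes the first moment. A measure $v\in\mathcal M(\Omega,\V)$ defines the Young measure $\epy_v=(\delta_{v^a},|v^s|,\delta_{\mathrm dv^s/\mathrm d|v^s|})$, and $\int_\Omega\Phi(v)$ means $\langle\epy_v,\Phi\rangle$. A sequence $v_j$ generates $\nu$ if $\epy_{v_j}\wstar\nu$ in $\E^*$. By Reshetnyak's continuity theorem, $v_j$ generates $\epy_v$ if
\begin{equation}\label{resh}
v_j\wstar v\ \text{ in }\Omega\qquad\text{and}\qquad\limsup_j\int_\Omega\sqrt{1+|v_j|^2}\leq\int_\Omega\sqrt{1+|v|^2}.
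\end{equation}

Weak-$*$ convergence of Young measures is metrized by the Kantorovich distance $\sup_{\Phi\in\mathbb B}\langle\mu-\nu,\Phi\rangle$, where $\mathbb B$ is the set of integrands whose extension has Lipschitz norm (supremum plus Lipschitz constant) at most one. The set $\mathbb B$ is convex and compact in $\E$, and its members are uniformly Lipschitz in $z$.

For upper semicontinuous $f\colon\overline\Omega\times\V\to[-\infty,\infty)$ with $f\leq c(1+|z|)$ we put
\[
f^\infty(x,z)=\limsup_{x'\to x,\ z'\to z,\ t\to\infty}\frac{f(x',tz')}{t}.
\]
This extends $f/(1+|z|)$ upper semicontinuously to $\overline\Omega\times\widehat\V$. Hence
\begin{equation}\label{usc}
\limsup_j\int_\Omega f(x,v_j)\dd x\leq\langle\nu,f\rangle\quad\text{whenever $v_j\in\LL^1$ generates $\nu$.}
\end{equation}

A \emph{pair} $\mu=(\mu^0,\mu^\infty)$ consists of a probability measure on $\V$ with finite first moment and a finite positive measure on $\SV$. It acts on integrands independent of $x$ by $\langle\mu^0,\Phi\rangle+\langle\mu^\infty,\Phi^\infty\rangle$. Fields $v_j$ on $\X$ generate $\mu$ if $\int_\X\Phi(v_j)$ converges to this number for all such $\Phi\in\E$. The Kantorovich distance, \eqref{usc} and the term ``carried by $K$'' apply to pairs in the same way.

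\subsection{Differential operators and directional convexity}
The operators $\cala$ and $\bala$ are homogeneous with constant coefficients, and act on maps with values in the finite dimensional inner product spaces $\V\neq\{0\}$ and $\U$. The rank of the symbol $\cala(\xi)$ is the same for all $\xi\in\R^n\setminus\{0\}$, and $\operatorname{im}\bala(\xi)=\ker\cala(\xi)$ for these $\xi$. Every constant rank operator has such a potential \cite{Rpot}. In particular, a smooth periodic $\cala$-free field with mean $z$ has the form $z+\bala u$ with $u$ smooth and periodic. The wave cone is $\Lambda=\bigcup_{\xi\neq0}\ker\cala(\xi)$.

A continuous $f\colon\V\to\R$ is $\cala$-quasiconvex if $f(z)\leq\int_\X f(w)\dd x$ for all smooth periodic $\cala$-free $w$ with mean $z$. A function with values in $[-\infty,\infty)$ is $\Lambda$-convex in an open set if it satisfies the convexity inequality on each segment in that set with direction in $\Lambda$. Since $\Lambda$ spans $\V$, real-valued $\Lambda$-convex functions are locally Lipschitz. If $f$ is $\cala$-quasiconvex of linear growth, then $f$ and $f^\infty$ are $\Lambda$-convex \cite{FM,KK}.

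\begin{lemma}[{\cite[Theorem 1.1]{DPR}}]\label{dpr}
If $v$ is a measure with $\cala v=0$, then $\mathrm dv^s/\mathrm d|v^s|\in\Lambda$ holds $|v^s|$-almost everywhere.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{KK}}]\label{kk}
Let $O\subset\V$ be an open convex cone and let $F\colon O\to\R$ be $\Lambda$-convex and positively $1$-homogeneous. For each $e\in O\cap\Lambda$ there is a linear function $\ell$ with $\ell(e)=F(e)$ and $\ell\leq F$ in $O$.
\end{lemma}

\begin{lemma}[{\cite[Section 3.3]{KR}}]\label{hb}
Let $\mu$ be a pair and $z=\overline\mu^0+\overline\mu^\infty$. Suppose that $f(z)\leq\langle\mu^0,f\rangle+\langle\mu^\infty,f^\infty\rangle$ for all $\cala$-quasiconvex $f$ of linear growth. Then $\mu$ is generated by $z+\bala u_j$ for some $u_j\in\CC_c^\infty(\X,\U)$.
\end{lemma}

\subsection{Convex sets}
The integrand $\dist(\cdot,K)$ lies in $\E$ and has recession integrand $\dist(\cdot,K^\infty)$. So if $v_j$ generates $\nu$, then $\nu$ is carried by $K$ exactly when $\int_\Omega\dist(v_j,K)\to0$. We call a measure $v$ \emph{$K$-valued} if $v^a\in K$ and $\mathrm dv^s/\mathrm d|v^s|\in K^\infty$ almost everywhere. The barycentre of a Young measure carried by $K$ is $K$-valued.

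Let $L=K^\infty\cap(-K^\infty)$ be the space of directions of lines in $K$. In Sections~\ref{sec:smooth}--\ref{sec:inhom} we assume that
\begin{equation}\label{S}
K=\V\qquad\text{or}\qquad L\cap\Lambda=\{0\}.
\end{equation}
Let $\q$ be the identity in the first case and the orthogonal projection onto $L^\perp$ in the second. In both cases $\q$ is injective on $\ker\cala(\xi)$ for $\xi\neq0$.

In the second case the closed convex set $\q K$ contains no line, so some linear function is at least $2|\cdot|$ on its recession cone. Hence $|\q z|$ is bounded on $K$ by an affine function of $z$. Let $P_t(y)=c_nt(t^2+|y|^2)^{-(n+1)/2}$ be the Poisson kernel. For $K$-valued $v$ we then have
\begin{equation}\label{positive}
P_t*v\in K\qquad\text{and}\qquad P_t*|\q v|\leq c\,(1+|P_t*v|).
\end{equation}
In the first case $\varrho_K=0$, and this inequality will not be needed.

\subsection{Multipliers and Hardy spaces}
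The operator $b(D)$ multiplies $e^{ix\cdot\xi}$ by $b(\xi)$, so that $P_t$ has symbol $e^{-t|\xi|}$. If $|\partial^\beta b(\xi)|\leq c_\beta a_j|\xi|^{-|\beta|}$ for $2^{j-1}\leq|\xi|\leq2^{j+1}$ and all $\beta$, then a dyadic decomposition bounds the kernel of $b(D)$ at $y\neq0$ by
\begin{equation}\label{dyadic}
c_N\sum_{j\in\mathbb Z}a_j2^{jn}(1+2^j|y|)^{-N}\qquad\text{for every }N.
\end{equation}

\begin{lemma}\label{weak}
Let $b$ be smooth and $0$-homogeneous on $\R^n\setminus\{0\}$, with $b(0)=0$. Let $g$ be smooth and periodic and put $v=b(D)g$. Then for $x\in\R^n$ and $s,t>0$,
\[
\lebn\bigl(\{y\in B(x,t):\ |v(y)-P_t*v(x)|>s\}\bigr)\leq c\,t^ns^{-1}P_t*|g|(x),
\]
where $c$ depends only on bounds for finitely many derivatives of $b$ on the unit sphere.
\end{lemma}

\begin{proof}
First let $g\in\CC_c^\infty(\R^n)$ instead. We may take $x=0$ and $t=1$. Let $\kappa$ and $\kappa_1$ be the kernels of $b$ and $be^{-|\xi|}$. Then $\kappa_1$ is bounded, and $|\kappa-\kappa_1|(y)+|\nabla\kappa(y)|\leq c|y|^{-n-1}$ by \eqref{dyadic}. So the part of $g$ outside $B(0,2)$ contributes at most $cP_1*|g|(0)$ to $|v(y)-P_1*v(0)|$ when $|y|<1$. The part inside is handled by the weak $(1,1)$ inequality and the bound on $\kappa_1$.

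For periodic $g$, apply this to $g\chi(\cdot/m)$, where $\chi$ is a cut-off with $\chi(0)=1$. Expanding $g$ in a Fourier series shows that $b(D)(g\chi(\cdot/m))$ converges, boundedly and pointwise as $m\to\infty$, to $v$ plus a constant. Fatou's lemma completes the proof.
\end{proof}

Fix $p\in(0,1)$ and $\phi\in\CC_c^\infty(\R^n)$ with $\int\phi=1$. The local Hardy space $\hh^p$ has the quasinorm $\|\sup_{0<t\leq1}|\phi_t*h|\|_{\LL^p(\R^n)}$. We use two theorems of Goldberg \cite{Go}. First, an equivalent quasinorm is $\|\GM h\|_{\LL^p}$, where
\[
\GM h(x)=\sup\Bigl\{|\psi_t*h(x)|:\ 0<t\leq1,\ \psi\text{ Schwartz},\ \sup_{y,\,|\beta|\leq N}(1+|y|)^N|\partial^\beta\psi(y)|\leq1\Bigr\}
\]
and $N=N(n,p)>n$ is fixed. Second, if $|\partial^\beta b|\leq c_\beta(1+|\xi|)^{-|\beta|}$ for all $\beta$, then $b(D)$ is bounded on $\hh^p$ in terms of the $c_\beta$.

We write $F_j\to0$ in $\hh^{-k,p}$ if $F_j=\sum_{|\alpha|\leq k}\partial^\alpha g_{j,\alpha}$ with $g_{j,\alpha}\to0$ in $\hh^p$. Convergence in $\hh^{-k,p}_\loc(\Omega)$ means that this holds for $\zeta F_j$, for every $\zeta\in\CC_c^\infty(\Omega)$. Convergence in $\WW^{-k,q}_\loc$, $q\geq1$, is defined likewise with $\LL^q$. By the weak $(1,1)$ maximal inequality,
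\begin{equation}\label{L1hp}
\|g\|_{\hh^p}\leq c\|g\|_{\LL^1}\quad\text{for $g$ supported in a fixed compact set.}
\end{equation}
This gives the comparison stated before Theorem~\ref{main}.

\section{Proof of main result}\label{sec:proof}

\subsection{Smoothing at a variable scale}\label{sec:smooth}
Let $O\subset\R^n$ be open and let $r,R\in\CC^\infty(O)$ satisfy
\begin{equation}\label{scales}
\begin{gathered}
0<r\leq R\leq1,\qquad|\nabla R|\leq1,\qquad B(x,R(x))\subset O,\\
|\partial^\alpha\log r|+|\partial^\alpha\log R|\leq c_0R^{-|\alpha|}\quad\text{for }1\leq|\alpha|\leq l.
\end{gathered}
\end{equation}
Put $\delta=r/R$ and $\theta=\delta^{1/(n+2)}$. We write $P_r*v$ for the function $x\mapsto(P_{r(x)}*v)(x)$, and similarly $P_R*v$. Constants may depend on $c_0$, but not otherwise on $r$ and $R$.

Fix a radial $\chi\in\CC_c^\infty(B(0,2))$ that equals one on $B(0,1)$, and define
\[
\sigma(x,\xi)=\bigl(1-\chi(R(x)\xi)\bigr)\bigl(1-e^{-r(x)|\xi|}\bigr),\qquad G(\xi)=(\q\bala(i\xi))^\dagger\q,
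\]
where $\dagger$ is the Moore--Penrose inverse. Since $\ker\q\bala(\xi)=\ker\bala(\xi)$ has constant dimension, $G$ is smooth and $(-l)$-homogeneous away from the origin, and $\bala(i\xi)G(\xi)$ is the identity on $\ker\cala(\xi)$. It follows that
\[
I-\bala(i\xi)G(\xi)=E(\xi)\cala(i\xi),\qquad\text{where }E(\xi)=\bigl(I-\bala(i\xi)G(\xi)\bigr)\cala(i\xi)^\dagger
\]
is smooth and $(-k)$-homogeneous. For a $\V$-valued measure $v$ on $\R^n$ with $\sup_x|v|(B(x,1))<\infty$ we set
\[
\mathcal Tv=v-\bala u\quad\text{in }O,\qquad u(x)=\bigl(\sigma(x,D)G(D)v\bigr)(x).
\]

\begin{lemma}\label{smooth}
There are matrix-valued Schwartz functions $\kappa^x$, $x\in O$, such that the operator $Sv(x)=(\kappa^x)_{R(x)}*v(x)$ has the following properties.
\begin{enumerate}
\item[(i)] For all $v$ we have $|Sv-P_r*v|\leq c\,\theta\,(P_r*|\q v|+P_R*|v|)$ in $O$.
\item[(ii)] If $\cala v=0$ in $O$, then $\mathcal Tv$ is smooth and $\cala$-free in $O$, and $|\mathcal Tv-Sv|\leq c\,\delta\,P_R*|v|$. If moreover $O=\R^n$, then $\mathcal Tv=Sv$.
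\item[(iii)] If $\delta$ is constant, then the $\kappa^x$ lie in a bounded subset of the Schwartz space that depends on $r$ and $R$ only through $\delta$ and $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Leibniz' rule $\mathcal Tv=Sv+\sigma(x,D)E(D)\cala v$, where
\[
Sv=(1-\sigma)(x,D)v-\sum_{1\leq|\alpha|\leq l}(\partial_x^\alpha\sigma)(x,D)\,b_\alpha(D)\,\q v
\]
and $b_\alpha(\xi)=\frac1{\alpha!}(\partial^\alpha\bala)(i\xi)(\q\bala(i\xi))^\dagger$ is $(-|\alpha|)$-homogeneous. The identity holds pointwise for mollifications of $v$, and so in distributions for $v$.

Fix $x$ and use the frequency variable $\eta=R(x)\xi$. Then
\[
1-\sigma=\chi(\eta)+(1-\chi(\eta))e^{-\delta|\eta|}=e^{-\delta|\eta|}+\chi(\eta)(1-e^{-\delta|\eta|}).
\]
The first expression is a Schwartz function. In the second, the last term has a kernel bounded by $c\delta P_1$, by \eqref{dyadic} with $a_j=\delta2^j$ for $j\leq2$ and $a_j=0$ otherwise.

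Let $\mathcal E=\eta\cdot\nabla_\eta$. By \eqref{scales}, $R^{|\alpha|}\partial_x^\alpha\sigma$ is a linear combination, with bounded coefficients, of the products
\[
\mathcal E^a(1-\chi)(\eta)\;\mathcal E^b(1-e^{-\delta|\eta|}),\qquad1\leq a+b\leq|\alpha|.
\]
Also $b_\alpha(\xi)=R^{|\alpha|}b_\alpha(\eta)$. Hence $(\partial_x^\alpha\sigma)b_\alpha$ is a Schwartz function of $\eta$ that vanishes for $|\eta|<1$, and its derivatives of order $\beta$ are bounded by $c_\beta\delta|\eta|^{-|\beta|}e^{-\delta|\eta|/2}$. This proves (iii). By \eqref{dyadic}, the kernel of this symbol is bounded by
\[
c\,\delta\min\{\delta^{-n},|y|^{-n},|y|^{-n-1}\}.
\]
For $|y|\leq\theta$ this is at most $c(\delta+|y|)P_\delta(y)\leq c\theta P_\delta(y)$. For $|y|\geq\theta$ it is at most $c\delta\theta^{-n-1}P_1(y)=c\theta P_1(y)$. Undoing the scaling gives (i).

In (ii), the distribution $\cala v$ is supported outside $O$ and the kernel of $\sigma(x,D)E(D)$ is smooth off the diagonal. So $\mathcal Tv$ is smooth, and it is $\cala$-free because $\cala\bala=0$. The symbol $(1-\chi(\eta))(1-e^{-\delta|\eta|})E(\eta)$ vanishes for $|\eta|<1$, and its derivatives are bounded by $c_\beta\delta|\eta|^{1-k-|\beta|}$. By \eqref{dyadic}, its kernel and the derivatives of that kernel up to order $k$ are at most $c\delta P_1(y)$ for $|y|\geq\frac12$. Write $\cala v=(1-\zeta)\cala v$, where $\zeta$ is a cut-off between $B(x,R(x)/2)$ and $B(x,R(x))$, and integrate by parts $k$ times. This gives the estimate. If $O=\R^n$, then $\cala v$ vanishes identically.
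\end{proof}

The map $g\mapsto P_r*g$ almost preserves mass. To see this we split the kernel at the radius $\theta R$.

\begin{lemma}\label{mass}
Suppose that $\theta\leq\theta_0$ in $O$, with $\theta_0$ sufficiently small. Then
\[
P_{r(x)}(x-y)\leq c\,\theta(x)P_{R(x)}(x-y)\quad\text{if }|x-y|\geq\theta(x)R(x).
\]
Furthermore, the function
\[
J(y)=\int_{\{x\in O:\ |x-y|<\theta(x)R(x)\}}P_{r(x)}(x-y)\dd x
\]
vanishes outside $O$ and satisfies $|J-1|\leq c\theta_0$ in $O$.
\end{lemma}

\begin{proof}
The first claim follows from $\delta\theta^{-n-1}=\theta$, and $J=0$ outside $O$ by \eqref{scales}. Let $y\in O$. On $B(y,2\theta_0R(y))$ the ratios of $r$, $R$ and $\theta$ to their values at $y$ differ from one by at most $c\theta_0$. The domain of integration lies in this ball and contains $B(y,\theta(y)R(y)/2)$. On it, $|P_{r(x)}/P_{r(y)}-1|\leq c\theta_0$. Finally, the mass of $P_{r(y)}(\cdot-y)$ outside the smaller ball is at most $c\delta(y)/\theta(y)\leq c\theta_0$.
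\end{proof}

Our first application is an approximation of the barycentre. For $K=\V$, compare \cite{AR}.

\begin{lemma}\label{base}
Let $v\in\mathcal M(\Omega,\V)$ be $K$-valued and $\cala$-free. There are $\cala$-free fields $w_j\in(\CC^\infty\cap\LL^1)(\Omega,\V)$ that generate $\epy_v$ and satisfy $\sup_\Omega\varrho_K(w_j)\to0$.
\end{lemma}

\begin{proof}
Extend $v$ by a constant in $K$. Take $O=\Omega$ and let $R$ be a small multiple of the regularized distance to $\R^n\setminus\Omega$ \cite[Chapter VI]{St}. Define $r$ by requiring $\theta=R^n/j$. Then \eqref{scales} holds with $c_0$ independent of $j$. As $P_R*|v|\leq cR^{-n}$, Lemma~\ref{smooth} shows that $w_j=\mathcal Tv$ satisfies
\begin{equation}\label{base1}
|w_j-P_r*v|\leq\frac cj\,(1+P_r*|\q v|).
\end{equation}
By \eqref{positive}, $\sup\varrho_K(w_j)\to0$.

Let $g$ be a measure with $|g|\leq\lebn+|v|$. Since $\theta P_R*|g|\leq c/j$, Lemma~\ref{mass} gives $\int_\Omega\psi\,P_r*g\dd x\to\int_\Omega\psi\dd g$ for all $\psi\in\CC(\overline\Omega)$. Apply this to $v$ and to the total variation of $(\lebn,v)$. By Jensen's inequality, $P_r*v$ satisfies \eqref{resh}. It also follows that the right-hand side of \eqref{base1} tends to zero in $\LL^1(\Omega)$.
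\end{proof}

\subsection{Reduction of concentration to the wave cone}\label{sec:hom}
Let $z\in\V$. We denote by $Y_K(z)$ the set of pairs generated by smooth periodic $\cala$-free fields $w_j$ with mean $z$ and $\sup\varrho_K(w_j)\to0$, and we put $Y(z)=Y_\V(z)$. We denote by $Z(z)$ the set of pairs generated by smooth periodic fields $v_j=\tilde v_j+h_j$, where $\tilde v_j$ is smooth, periodic and $\cala$-free with mean $z$, and $\GM h_j\to0$ in measure on $\X$. Then $Y_K(z)\subset Y(z)\subset Z(z)$, and a diagonal argument shows that the three sets are closed.

For positive measures on $\SV$ we write $\pi\preceq\pi'$ if $\langle\pi,g\rangle\leq\langle\pi',g\rangle$ for all sublinear (convex and positively $1$-homogeneous) $g\colon\V\to\R$.

\begin{lemma}\label{trunc}
If $\mu\in Z(z)$ is carried by $K$, then there is $\pi\preceq\mu^\infty$ with $(\mu^0,\pi)\in Y_K(z)$.
\end{lemma}

\begin{proof}
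Let $v_j=\tilde v_j+h_j$ be as in the definition. Projecting $v_j$ onto $K$ and mollifying changes it by a sequence that tends to zero in $\LL^1(\X)$. Since $\GM$ is of weak type $(1,1)$, we can add this change to $h_j$. So we assume that $v_j$ is $K$-valued.

Let $m$ be a large integer, and put $\theta=m^{-2}$ and $\delta=\theta^{n+2}$. Let $\gamma_m>0$ be a number depending only on $m$, to be fixed below. Choose $j=j(m)\geq m$ so large that $\GM h_j\leq\gamma_m$ outside a subset of $\X$ of measure $1/m$, and drop the index $j$. The set
\[
F=\Bigl\{x:\ \sup_{t>0}P_t*|v|(x)\leq m,\ \ \GM h(x)\leq\gamma_m\Bigr\}
\]
is closed and periodic, and $\lebn(\X\setminus F)\leq c/m$. Choose $\tau\in(0,1)$ so that $|P_t*v-v|\leq1/m$ everywhere for $t\leq\tau$. Whitney's construction, with dyadic cubes of side at most one, gives a smooth periodic function $R$ such that
\[
c^{-1}(\dist(\cdot,F)+\tau)\leq R\leq\dist(\cdot,F)+\tau
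\]
and such that \eqref{scales} holds with $O=\R^n$ and $r=\delta R$. Here $c$ and $c_0$ depend only on $n$ and $l$.

Every $x$ lies within distance $cR(x)$ of $F$. Therefore $P_R*|v|\leq cm$ everywhere, and by Lemma~\ref{smooth}(iii) we have $|Sh|\leq c_\delta\gamma_m$ everywhere. We fix $\gamma_m=1/(mc_\delta)$. Put
\[
w_m=P_r*v,\qquad w_m^*=P_r*|v|,\qquad W_m=\mathcal T\tilde v=Sv-Sh.
\]
The field $W_m$ is smooth, periodic and $\cala$-free with mean $z$. By Lemma~\ref{smooth}(i) and the inequality $P_r\leq\delta^{-n}P_R$,
\begin{equation}\label{trunc1}
|W_m-w_m|\leq\frac cm\,(1+P_r*|\q v|),\qquad|w_m|\leq w_m^*\leq M_m:=c\,m\,\delta^{-n}.
\end{equation}
By Lemma~\ref{mass} and Fubini's theorem,
\begin{equation}\label{trunc2}
\Bigl|\int_\X P_r*g\dd x-\int_\X g\dd x\Bigr|\leq\frac cm\quad\text{for periodic $g$ with }|g|\leq|v|.
\end{equation}

From \eqref{trunc1} and \eqref{positive} we get $\sup\varrho_K(W_m)\to0$. From \eqref{trunc1} and \eqref{trunc2} we see that $w_m$ is bounded in $\LL^1(\X)$ and that $W_m-w_m\to0$ in $\LL^1(\X)$. Also $|w_m-v_{j(m)}|\leq1/m$ on $F$, so this difference tends to zero in measure. Along a subsequence, $w_m$ and $W_m$ thus generate one pair of the form $(\mu^0,\pi)$, and it lies in $Y_K(z)$. For sublinear $g$ we have $g(w_m)\leq P_r*g(v)$. Integrating and using \eqref{trunc2} gives $\langle\pi,g\rangle\leq\langle\mu^\infty,g\rangle$.
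\end{proof}

Call $\mu\in Y(z)$ \emph{minimal} if the only $\pi\preceq\mu^\infty$ with $(\mu^0,\pi)\in Y(z)$ is $\mu^\infty$ itself.

\begin{lemma}\label{minimal}
If $\mu\in Y(z)$ is minimal, then $\mu^\infty$ is supported in $\Lambda$.
\end{lemma}

\begin{proof}
Carry out the previous construction with $K=\V$ and $h_j=0$. Since $M_m$ does not depend on $j$, we can take $j(m)$ so large that $v=v_{j(m)}$ also satisfies
\begin{equation}\label{min1}
\int_{\X\cap\{a\leq|v|\leq2M_m\}}|v|\dd x\leq\int_{\{|y|\geq a\}}|y|\dd\mu^0(y)+\frac1m\qquad\text{for }a=1,\dots,m.
\end{equation}
By minimality, $w_m$ generates $\mu$ along a subsequence. Together with \eqref{trunc2} this gives
\begin{equation}\label{min2}
\int_\X(w_m^*-|w_m|)\dd x\to0.
\end{equation}

Let $\Sigma\subset\SV\setminus\Lambda$ be compact. For $e\in\Sigma$ put $v_e=v-(v\cdot e)e$. As $\cala v=0$, we have $v-z=b_e(D)v_e$ with
\[
b_e(\xi)y=y-\frac{\cala(\xi)e\cdot\cala(\xi)y}{|\cala(\xi)e|^2}\,e\qquad(\xi\neq0).
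\]
These symbols satisfy the assumption of Lemma~\ref{weak} uniformly in $e\in\Sigma$.

Fix an integer $a\geq1$ and let $E_m=\{x\in\X:\ |w_m|\geq2a,\ w_m/|w_m|\in\Sigma\}$. Let $\gamma\in(0,1)$ and consider $x\in E_m$ with $w_m^*(x)\leq(1+\gamma)|w_m(x)|$. Take $e=w_m(x)/|w_m(x)|$. Since $|v_e|^2=(|v|-v\cdot e)(|v|+v\cdot e)$, the Cauchy--Schwarz inequality yields
\[
P_{r(x)}*|v_e|(x)\leq\bigl(w_m^*(x)^2-|w_m(x)|^2\bigr)^{1/2}\leq\sqrt{3\gamma}\,|w_m(x)|.
\]
Fix $\gamma$ small in terms of $\Sigma$. Then Lemma~\ref{weak} shows that $|v-w_m(x)|\leq\frac12|w_m(x)|$ on at least half of $B(x,r(x))$. Hence
\[
|w_m(x)|\leq c\,P_{r(x)}*\bigl(|v|\mathbf 1_{\{a\leq|v|\leq2M_m\}}\bigr)(x).
\]
At the other points of $E_m$ we have $|w_m|\leq\gamma^{-1}(w_m^*-|w_m|)$. By \eqref{trunc2}, \eqref{min1} and \eqref{min2},
\[
\mu^\infty(\operatorname{int}\Sigma)\leq\liminf_m\int_{E_m}|w_m|\dd x\leq c\int_{\{|y|\geq a\}}|y|\dd\mu^0(y),
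\]
where the interior is relative to $\SV$. Now let $a\to\infty$ and exhaust the open set $\SV\setminus\Lambda$.
\end{proof}

\begin{proposition}\label{reduction}
If $\mu\in Z(z)$ is carried by $K$, then there is $\pi\preceq\mu^\infty$, supported in $\Lambda\cap K^\infty$, such that $(\mu^0,\pi)\in Y_K(z)$.
\end{proposition}

\begin{proof}
The set of $\pi\preceq\mu^\infty$ with $(\mu^0,\pi)\in Y(z)$ is weakly-$*$ compact, and it is non-empty by Lemma~\ref{trunc}. Let $\pi$ be an element of least mass. Any element $\pi'\preceq\pi$ of this set has the same mass as $\pi$. If $g$ is positively $1$-homogeneous and smooth away from the origin, then $|\cdot|\pm tg$ are sublinear for small $t$, so $\langle\pi',g\rangle=\langle\pi,g\rangle$. Thus $\pi'=\pi$, and $(\mu^0,\pi)$ is minimal.

By Lemma~\ref{minimal}, $\pi$ is supported in $\Lambda$. It is supported in $K^\infty$ because $\dist(\cdot,K^\infty)$ is sublinear. Lemma~\ref{trunc} applied to $(\mu^0,\pi)$, together with minimality, now gives $(\mu^0,\pi)\in Y_K(z)$.
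\end{proof}

\subsection{Necessity of the Jensen inequalities}\label{sec:nec}
The next lemma adapts the usual localization at regular points, cf.\ \cite{ARDPR}. It does not require $\lambda(\partial\Omega)=0$.

\begin{lemma}\label{local}
Suppose that $v_j$ generates $\nu$ and that $\cala v_j\to0$ in $\hh^{-k,p}_\loc(\Omega)$. Then the barycentre $v$ is $\cala$-free in $\Omega$, and for a.e.\ $x\in\Omega$ the pair $\mu_x=(\nu_x,\lambda^a(x)\nu_x^\infty)$ belongs to $Z(v^a(x))$.
\end{lemma}

\begin{proof}
Convergence in $\hh^p$ implies convergence in distributions, so $\cala v=0$. Let $x_0$ be a point where $\lambda^s$ has density zero. We also require it to be a Lebesgue point of $v^a$ and of $x\mapsto\langle\mu_x,\Phi\rangle$, for $\Phi=1+|\cdot|$ and for $\Phi$ in a countable dense set of integrands independent of $x$. Put $z=v^a(x_0)$.

For small $t$ with $\lambda(\partial(x_0+t\X))=0$, let $v_j^t$ and $v^t$ be the rescalings of $v_j$ and $v$ from $x_0+t\X$ to $\X$ (for functions, $v^t(y)=v(x_0+ty)$). For a cut-off $\zeta\in\CC_c^\infty(\X,[0,1])$ put $V_j=\zeta(v_j^t-v^t)$. As measures on $\X$,
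\[
|z+V_j-v_j^t|\leq(1-\zeta)|v_j^t-z|+|v^t-z|.
\]
Let $\eps>0$. Choose first $t$ small and then $\zeta$ equal to one on a large compact set. Then, for large $j$, the pair $\Phi\mapsto\int_\X\Phi(z+V_j)$ is within Kantorovich distance $\eps$ of $\mu_{x_0}$.

We have $V_j\wstar0$, and $\cala V_j-\zeta\cala v_j^t$ is a sum of derivatives of order less than $k$ of measures that are supported in $\operatorname{supp}\zeta$ and converge weakly-$*$ to zero. Such measures tend to zero in $\WW^{-1,1}_\loc$ by compactness. So \eqref{L1hp} gives $\cala V_j\to0$ in $\hh^{-k,p}$. All these properties persist if each $V_j$ is mollified at a sufficiently small scale, by \eqref{resh} and the multiplier theorem. We may thus assume that $V_j\in\CC_c^\infty(\X,\V)$.

With $b(\xi)=(1-\chi(\xi))\cala(i\xi)^\dagger$, define the Schwartz functions
\[
h_j=\chi(D)V_j+b(D)\cala V_j.
\]
The first term tends to zero in the Schwartz space. The second tends to zero in $\hh^p$ by the multiplier theorem. The field $V_j-h_j$ is $\cala$-free and has integral zero. Now sum $V_j$ and $h_j$ over all integer translates. Since $p<1$,
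\[
\int_\X(\GM h_j^{\rm per})^p\dd x\leq\int_{\R^n}(\GM h_j)^p\dd x\to0.
\]
The fields $z+V_j^{\rm per}$ therefore have the form required in the definition of $Z(z)$. A diagonal sequence as $\eps\to0$ generates $\mu_{x_0}$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}, for arbitrary $K$]
Only \eqref{jensen} remains to be shown. Let $x$ be as in Lemma~\ref{local}, and take $\pi$ from Proposition~\ref{reduction}, applied to $\mu_x$ and the convex set $\V$. Let $f$ be $\cala$-quasiconvex of linear growth, and let $H$ be the supremum of the linear functions below $f^\infty$. By Lemma~\ref{kk}, $H$ is a real-valued sublinear function that equals $f^\infty$ on $\Lambda$. Using \eqref{usc} we obtain
\[
f(v^a(x))-\langle\nu_x,f\rangle\leq\langle\pi,f^\infty\rangle=\langle\pi,H\rangle\leq\lambda^a(x)\langle\nu_x^\infty,H\rangle\leq\lambda^a(x)\langle\nu_x^\infty,f^\infty\rangle.\qedhere
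\]
\end{proof}

\subsection{Constrained envelopes}\label{sec:env}
Fix $\eps>0$ and consider the open set $U=\{\varrho_K<\eps\}$. For $\Phi\in\E$ and $z\in U$ define
\begin{equation}\label{envelope}
f(x,z)=\inf\Bigl\{\int_\X\Phi(x,z+\bala u(y))\dd y:\ u\in\CC_c^\infty(\X,\U),\ z+\bala u\in U\text{ in }\X\Bigr\},
\end{equation}
and put $f(x,z)=\Phi(x,z)$ for $z\notin U$. Then $-\infty\leq f\leq\Phi$. A map $u$ that is admissible at $z$ is admissible at nearby points, so $f$ is upper semicontinuous.

For $w\in\CC(\Omega,U)\cap\LL^1$, let $\mathcal S(w)$ be the set of Young measures $\mu$ that act on $\Psi\in\E$ by
\[
\langle\mu,\Psi\rangle=\int_\Omega\Bigl(a_0(x)\Psi(x,w(x))+\sum_{i=1}^ma_i(x)\int_\X\Psi(x,w(x)+\bala u_i(y))\dd y\Bigr)\dd x.
\]
Here $m$ is arbitrary, $a_1,\dots,a_m\in\CC_c(\Omega)$ and $a_0=1-\sum_{i\geq1}a_i$ are non-negative, $u_i\in\CC_c^\infty(\X,\U)$, and $w(x)+\bala u_i(y)\in U$ for $x\in\operatorname{supp}a_i$ and $y\in\X$. The set $\mathcal S(w)$ is convex.

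\begin{lemma}\label{glue}
Each $\mu\in\mathcal S(w)$ is generated by $U$-valued fields $w+\bala\varphi_j$ with $\varphi_j\in\CC_c^\infty(\Omega,\U)$ and $\|\varphi_j\|_{\CC^{l-1}}\to0$. Moreover,
\[
\inf_{\mu\in\mathcal S(w)}\langle\mu,\Phi\rangle\leq\int_\Omega f(x,w(x))\dd x.
\]
\end{lemma}

\begin{proof}
Tile $\R^n$ by cubes $Q$ of side $1/j$ with centres $x_Q$, and divide each into $j^n$ equal subcubes. For each $i\geq1$, let $\varphi_j$ be a translate of $j^{-2l}u_i(j^2\,\cdot)$ on $\lfloor j^na_i(x_Q)\rfloor$ of these subcubes, and let it vanish on the remaining ones. For large $j$ these maps have the stated properties, because the $a_i$ and $w$ are uniformly continuous near $\bigcup_{i\geq1}\operatorname{supp}a_i$.

Let $F\subset\Omega$ be compact and let $g\in\CC(\overline\Omega)$ satisfy $g>f(\cdot,w)$ on $F$. For each $x\in F$ there is $u$, admissible at $w(x)$, with $\int_\X\Phi(x,w(x)+\bala u)\dd y<g(x)$. The same $u$ works in a neighbourhood of $x$. Partitions of unity on $F$, supported in shrinking neighbourhoods of $F$, show that the infimum is at most $\int_Fg\dd x+\int_{\Omega\setminus F}|\Phi(x,w)|\dd x$. Let $g$ decrease to $f(\cdot,w)$ on $F$, and then let $F$ increase to $\Omega$.
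\end{proof}

\begin{lemma}\label{envlemma}
Let $x\in\Omega$ and $z\in K$.
\begin{enumerate}
\item[(i)] If $(\mu^0,\pi)\in Y_K(z)$, then $f(x,z)\leq\langle\mu^0,f(x,\cdot)\rangle+\langle\pi,f^\infty(x,\cdot)\rangle$.
\item[(ii)] If $e\in\Lambda\cap K^\infty\cap\SV$ and $f(x,z)>-\infty$, then $f^\infty(x,e)>-\infty$.
\item[(iii)] If $e\in\Lambda\cap K^\infty\cap\SV$ and $f^\infty(x,e)>-\infty$, then there is a linear function $\ell$ with $\ell(e)=f^\infty(x,e)$ and $\ell\leq\Phi^\infty(x,\cdot)$ on $K^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z'\in U$ and let $u$ be admissible at $z'$. Lemma~\ref{glue}, applied on $\X$ to the field $z'+\bala u$ and the frozen integrand $\Phi(x,\cdot)$, gives $f(x,z')\leq\int_\X f(x,z'+\bala u)\dd y$.

This inequality extends to smooth periodic $u$ for which all the segments $[z',z'+\bala u(y)]$ lie in $U$. Indeed, test with $m^{-l}\zeta(y)u(my)$ for a cut-off $\zeta$, and replace $f$ on the right by a continuous majorant. Then let $m\to\infty$, let $\zeta\uparrow1$, and let the majorant decrease to $f$. The same argument applies to plane waves $u(y)=H(y\cdot\xi)a$, with $a\in\U$ and $H$ periodic on $\R$. It shows that $f(x,\cdot)$ is $\Lambda$-convex in $U$.

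(i) For $z'\in\V$ and $s\in[0,1]$, convexity of $\dist(\cdot,K)$ gives
\[
\varrho_K(z+s(z'-z))\leq(1+2|z|)\varrho_K(z').
\]
Hence the fields $w_j$ in the definition of $Y_K(z)$ satisfy $f(x,z)\leq\int_\X f(x,w_j)\dd y$ for large $j$. Now use \eqref{usc}.

(ii) The function $s\mapsto f(x,z+se)$ is convex on $[-s_0,\infty)$ for some $s_0>0$, and it is finite at zero. So it is at least $-c(1+s)$ for $s\geq0$.

(iii) Put $D=\V$ if $K=\V$, and $D=\{y:\dist(y,K^\infty)<\eps|y|\}$ otherwise. Large dilates of any compact subset of $D$ lie in $U$. Therefore $F=f^\infty(x,\cdot)$ is $\Lambda$-convex in $D$. It is also positively $1$-homogeneous, and $F\leq\Phi^\infty(x,\cdot)$.

Let $O\subset D$ be an open convex cone containing $e$, with $O=\V$ if $K=\V$. If $F(y)=-\infty$ for some $y\in O$, then $F=-\infty$ on $(y+\Lambda)\cap O$. Any two points of $O$ are joined in $O$ by finitely many segments with directions in $\Lambda$, so this would give $F(e)=-\infty$. Thus $F$ is real-valued and continuous on $O$, and Lemma~\ref{kk} gives a linear $\ell\leq F$ on $O$ with $\ell(e)=F(e)$. This settles the case $K=\V$.

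In the other case $-e\notin K^\infty$ by \eqref{S}. So for $y\in K^\infty\setminus\{0\}$ the ray $\{y+se:s\geq0\}$ lies in $K^\infty\setminus\{0\}\subset D$, and it lies in $O$ for large $s$. The function $s\mapsto F(y+se)-sF(e)$ is convex and is $o(s)$ as $s\to\infty$, so it is non-increasing. For large $s$ we get $F(y)\geq F(y+se)-sF(e)\geq\ell(y)$.
\end{proof}

\subsection{Inhomogenization}\label{sec:inhom}
We treat the regular and the singular part in a single separation argument.

\begin{proposition}\label{inhom}
Assume \eqref{S}, and let $\nu$ satisfy {\rm(b)} and \eqref{dich}. Let $w_j\in(\CC\cap\LL^1)(\Omega,\V)$ generate $\epy_v$, with $\sup_\Omega\varrho_K(w_j)\to0$. Then there are $u_j\in\CC_c^\infty(\Omega,\U)$ with $\|u_j\|_{\CC^{l-1}}\to0$ such that $w_j+\bala u_j$ generates $\nu$ and $\sup_\Omega\varrho_K(w_j+\bala u_j)\to0$.
\end{proposition}

\begin{proof}
Fix $\eps$ and $U$ as in Section~\ref{sec:env}. For large $j$ the field $w_j$ is $U$-valued. By Lemma~\ref{glue} and a diagonal argument in $\eps$, it suffices to prove that the Kantorovich distance from $\nu$ to $\mathcal S(w_j)$ tends to zero.

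Suppose that it exceeds $2s>0$ along a subsequence. Since $\mathcal S(w_j)$ is convex and $\mathbb B$ is convex and compact, the minimax theorem gives $\Phi_j\in\mathbb B$ with $\langle\mu-\nu,\Phi_j\rangle\geq2s$ for all $\mu\in\mathcal S(w_j)$. We may assume that $\Phi_j\to\Phi_0$ in $\E$. Put $\Phi=\Phi_0+\gamma(1+|z|)$, where $2\gamma\langle\nu,1+|z|\rangle=s$. For large $j$ we have $\Phi_j\leq\Phi\leq\Phi_j+2\gamma(1+|z|)$, so $\langle\mu,\Phi\rangle\geq\langle\nu,\Phi\rangle+s$ for $\mu\in\mathcal S(w_j)$. Let $f$ be the envelope \eqref{envelope} of $\Phi$. By Lemma~\ref{glue} and \eqref{usc},
\begin{equation}\label{contra}
\int_\Omega f(x,v^a)\dd x+\int_\Omega f^\infty\Bigl(x,\frac{\mathrm dv^s}{\mathrm d|v^s|}\Bigr)\dd|v^s|\geq\langle\nu,\Phi\rangle+s.
\end{equation}
In particular, $f(x,v^a(x))>-\infty$ for almost every $x$.

We claim that if $K^\infty\cap\Lambda\neq\{0\}$, then for every $x\in\Omega$
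\begin{equation}\label{split}
\langle\pi,f^\infty(x,\cdot)\rangle\leq\langle\pi',\Phi^\infty(x,\cdot)\rangle
\end{equation}
whenever $\pi\preceq\pi'$, $\pi$ is supported in $\Lambda\cap K^\infty$, and $\pi'$ is supported in $K^\infty$. Let $t>0$, and consider the family of linear functions that lie below $\Phi^\infty(x,\cdot)+t|\cdot|$ on $K^\infty$. This family is non-empty. To see this, choose $x'$ so close to $x$ that $\Phi^\infty(x',\cdot)\leq\Phi^\infty(x,\cdot)+t|\cdot|$, with $v^a(x')\in K$ and $f(x',v^a(x'))>-\infty$. Then apply Lemma~\ref{envlemma}(ii),(iii) at $x'$, with any unit vector $e\in\Lambda\cap K^\infty$.

The supremum $H$ of the family is an increasing limit of real-valued sublinear functions. By Lemma~\ref{envlemma}(iii), $H\geq f^\infty(x,\cdot)$ on $\Lambda\cap K^\infty\cap\SV$. Hence
\[
\langle\pi,f^\infty(x,\cdot)\rangle\leq\langle\pi,H\rangle\leq\langle\pi',H\rangle\leq\langle\pi',\Phi^\infty(x,\cdot)\rangle+t\pi'(\SV),
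\]
and \eqref{split} follows as $t\to0$.

For $\lebn$-a.e.\ $x$, Lemma~\ref{hb} shows that $(\nu_x,\lambda^a(x)\nu_x^\infty)\in Y(v^a(x))$. Take $\pi$ from Proposition~\ref{reduction}. By Lemma~\ref{envlemma}(i) and \eqref{split},
\begin{equation}\label{reg}
f(x,v^a(x))\leq\langle\nu_x,\Phi(x,\cdot)\rangle+\lambda^a(x)\langle\nu_x^\infty,\Phi^\infty(x,\cdot)\rangle.
\end{equation}
If $\lambda=0$, then $\pi=0$ and $v^s=0$. So \eqref{split} is not needed, and \eqref{reg} already contradicts \eqref{contra}.

Otherwise we also use $v^s=\overline\nu_x^\infty\lambda^s$. Put $\pi_x=|\overline\nu_x^\infty|\,\delta_{\overline\nu_x^\infty/|\overline\nu_x^\infty|}$, and $\pi_x=0$ if $\overline\nu_x^\infty=0$. Then $\pi_x\preceq\nu_x^\infty$ by Jensen's inequality. By Lemma~\ref{dpr}, $\pi_x$ is supported in $\Lambda\cap K^\infty$ for $\lambda^s$-a.e.\ $x$. Thus \eqref{split} bounds the second integral in \eqref{contra} by $\int_\Omega\langle\nu_x^\infty,\Phi^\infty(x,\cdot)\rangle\dd\lambda^s$. Together with \eqref{reg} and $\lambda(\partial\Omega)=0$, this contradicts \eqref{contra}.
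\end{proof}

Under \eqref{S}, taking $w_j$ from Lemma~\ref{base} shows that (b) and \eqref{dich} imply (c) with smooth fields. The mollifications $w_j=\phi_j*v$ are $K$-valued and satisfy \eqref{resh}, and they give the sequences in the last sentence of Theorem~\ref{main}. Condition \eqref{dich} always holds for the set $\V$. So, for arbitrary $K$, (b) implies that $\nu$ is generated by smooth $\cala$-free fields. In particular (b) implies (a).

\subsection{Sets containing a line with direction in the wave cone}
Suppose now that there is a unit vector $e\in L\cap\Lambda$, and that (b) holds. We have just seen that $\nu$ is generated by smooth $\cala$-free fields $w_j$, and necessarily $\int_\Omega\dist(w_j,K)\dd x\to0$. Statement (c) follows from the next lemma, applied with $\eps=\eps_j\to0$ sufficiently slowly.

\begin{lemma}
Let $w\in(\CC\cap\LL^1)(\Omega,\V)$ and $\eps\in(0,1)$. There is an $\cala$-free field $b\in\LL^\infty_\loc(\Omega,\V)$ with $\varrho_K(w+b)\leq2\eps$ a.e.\ and $\|b\|_{\LL^1}\leq16\eps^{-1}\int_\Omega\dist(w,K)\dd x$.
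\end{lemma}

\begin{proof}
Let $O$ and $O'$ be the open $\frac\eps4$-neighbourhoods of $[-e,e]$ and $\{-e,e\}$. For an open cube $Q$, a standard iteration gives an $\cala$-free field $b_Q$ on $\R^n$ that vanishes outside $Q$ and lies in $O'$ a.e.\ in $Q$. We recall it. Start with $b_0=0$. Suppose that $b_i\in\bala\,\CC_c^\infty(Q,\U)$ takes values in $O$, and that on $Q$ it lies in $O'$ outside an open set $E_i\subset Q$ of measure at most $2^{-i}\lebn(Q)$. Cover most of $E_i$ by finitely many disjoint cubes in $E_i$ on which $b_i$ is nearly constant. On each of them add $\bala$ of a cut-off plane wave, with amplitude parallel to $e$, so that the sum stays in $O$ and lies in $O'$ on most of the cube. This defines $b_{i+1}$. Since $b_{i+1}=b_i$ outside $E_i$, the sequence is eventually constant at almost every point, and its limit is $b_Q$.

Partition $\Omega$, up to a null set, into a locally finite family of cubes on which $w$ oscillates by at most $\eps/2$. Let $z$ be the value of $w$ at the centre of such a cube $Q$. If $\varrho_K(z)\leq\eps$, put $b=0$ on $Q$; then $\varrho_K(w)\leq2\eps$ there. Otherwise put $b=tb_Q$ on $Q$, where $t=4\dist(z,K)/\eps>4(1+|z|)$. Then $|w+b|\geq t/2$. Since $K\pm te=K$, we also have
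\[
\dist(w+b,K)\leq\dist(z,K)+\tfrac\eps2+\tfrac{\eps t}4\leq\eps t.
\]
So $\varrho_K(w+b)\leq2\eps$. Finally, $|b|\leq2t\leq16\eps^{-1}\dist(w,K)$ on $Q$.
\end{proof}

\subsection{Necessity of (\ref{dich})}
Clearly (c) implies (a), and hence (b). It remains to assume (c) and $K^\infty\cap\Lambda=\{0\}$, and to show that $\lambda=0$. We prove that $v_j$ is eventually bounded in $\LL^s_\loc(\Omega)$ for some $s>1$. For earlier results on fields near cones that avoid $\Lambda$, see \cite{DPPR,GRS,GR}.

We first eliminate the component in $L$. The restriction $A_1(\xi)$ of $\cala(\xi)$ to $L$ is injective for $\xi\neq0$. With $M=A_1^{\mathsf T}A_1$, define an operator $\cala'$ on $L^\perp$ by
\[
\cala'(\xi)=\bigl(\det M(\xi)\,I-A_1(\xi)\operatorname{adj}M(\xi)\,A_1(\xi)^{\mathsf T}\bigr)\cala(\xi)|_{L^\perp}.
\]
If $L=\{0\}$, take $\cala'=\cala$. The bracket is $\det M(\xi)$ times the orthogonal projection onto $(\cala(\xi)L)^\perp$. So $\ker\cala'(\xi)=\q\ker\cala(\xi)$, and $\cala'(\q v_j)=0$. The operator $\cala'$ has constant rank, and its wave cone $\q\Lambda$ spans $L^\perp$. The closed convex cone $\Gamma=\q K^\infty$ contains no line and meets $\q\Lambda$ only at zero.

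We claim that for each $\gamma>0$ there is $c_\gamma$ such that
\begin{equation}\label{rh}
\fint_Q|w|\leq\gamma\fint_{2Q}|w|+c_\gamma\Bigl(\fint_{2Q}|w|^{1/2}\Bigr)^2+c_\gamma\fint_{2Q}\dist(w,\Gamma)
\end{equation}
for all open cubes $Q$ and all $\cala'$-free $w\in\LL^1(2Q,L^\perp)$. If not, then by scaling there is an $\cala'$-free sequence on a fixed cube $2Q$ that generates a Young measure $(\delta_0,\lambda',\omega_x)$ carried by $\Gamma$, with $\lambda'(\overline Q)>0$. We apply our results to $\cala'$. By Lemma~\ref{local} and Proposition~\ref{reduction}, $0\preceq(\lambda')^a(x)\omega_x$ for $\lebn$-a.e.\ $x$. Testing with linear functions gives $(\lambda')^a(x)\overline\omega_x=0$. By Lemma~\ref{dpr}, $\overline\omega_x\in\Gamma\cap\q\Lambda=\{0\}$ for $(\lambda')^s$-a.e.\ $x\in2Q$. But a probability measure on the unit vectors of $\Gamma$ has non-zero first moment. So $\lambda'(2Q)=0$, a contradiction.

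Fix $\gamma$ small and apply Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gi} to \eqref{rh}, with $w=\q v_j$ and the function $|w|^{1/2}$. Since $\dist(\q z,\Gamma)=\dist(z,K^\infty)$, we obtain $s>1$ and $c$, independent of $j$, with
\[
\Bigl(\fint_{2Q}|\q v_j|^s\Bigr)^{1/s}\leq c\fint_{4Q}|v_j|+c\Bigl(\fint_{4Q}\dist(v_j,K^\infty)^s\Bigr)^{1/s}\qquad\text{if }4Q\Subset\Omega.
\]
The interior $\LL^s$ estimate for the elliptic system $A_1(v_j-\q v_j)=-\cala(\q v_j)$ bounds $(\fint_Q|v_j|^s)^{1/s}$ by a multiple of the same right-hand side. Given $\eps>0$, statement (c) implies $\dist(v_j,K^\infty)\leq\eps|v_j|+c_\eps$ for large $j$. Hence
\begin{equation}\label{absorb}
\Bigl(\fint_Q|v_j|^s\Bigr)^{1/s}\leq c\,\eps\Bigl(\fint_{4Q}|v_j|^s\Bigr)^{1/s}+c\fint_{4Q}|v_j|+c\,c_\eps.
\end{equation}
For $\Omega'\Subset\Omega$, let $m_j$ be the supremum of $\lebn(Q)(\fint_Q|v_j|^s)^{1/s}$ over the cubes with $8Q\subset\Omega'$. It is finite because $v_j$ is locally bounded. Divide such a cube into $8^n$ equal subcubes and apply \eqref{absorb} to each. This gives $m_j\leq c\eps m_j+c\|v_j\|_{\LL^1}+c\,c_\eps\lebn(\Omega)$. For small $\eps$ we conclude that $m_j$ is bounded for large $j$. Therefore $\lambda(\Omega)=0$, and the proof of Theorem~\ref{main} is complete.\qed

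\section{On the sharpness of the result}\label{sec:sharp}

We use the following source of examples. Let $\omega$ be a probability measure on $\SV$ with $\overline\omega\in\Lambda$. Then
\[
\nu_\omega=(\delta_0,\lebn|_\Omega,\omega)
\]
has constant barycentre and satisfies \eqref{jensen}. Indeed, $\Lambda$-convexity and Lemma~\ref{kk} give $f(\overline\omega)\leq f(0)+f^\infty(\overline\omega)\leq f(0)+\langle\omega,f^\infty\rangle$. For instance, if $y\in\SV\setminus\Lambda$, $K=\R y$ and $\omega=\frac12(\delta_y+\delta_{-y})$, then (b) holds and \eqref{dich} fails. So \eqref{dich} is not a consequence of (b).

If $K$ is bounded and has interior points, a slight contraction towards such a point makes the fields in (c) exactly $K$-valued. For unbounded sets this can be impossible, even for gradients.

\begin{proposition}
Let $n=2$ and $\cala=\operatorname{curl}$ on $\V=\R^{3\times2}$. There are a closed convex set $K$, with interior points and without lines, and a Young measure $\nu$ satisfying {\rm(c)}, with the following property. No curl-free sequence in $\LL^1$ that generates $\nu$ satisfies $\dist(v_j,K)\leq c(1+|v_j|)^\beta$ with constants $c$ and $\beta<1$.
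\end{proposition}

\begin{proof}
Write $z=(a,F)$, where $a\in\R^2$ is the first row and $F\in\R^{2\times2}$. Let $F^-$ be the anticonformal part of $F$, and put
\[
K=\{a_1\geq|a_2|+|F|,\ |F^-|\leq1\},\qquad y_\pm=\tfrac1{\sqrt6}\bigl((2,0),\pm I\bigr),\qquad\omega=\tfrac12(\delta_{y_+}+\delta_{y_-}).
\]
Then $y_\pm\in K^\infty$ and $\overline\omega\in K^\infty$ has rank one. So $\nu=\nu_\omega$ satisfies (b) and \eqref{dich}, and hence (c).

Suppose that $v_j=(a_j,F_j)$ is a sequence as in the statement; we may assume $\beta>0$. Then $F_j^-$ is bounded in $\LL^{1/\beta}$. By the interior estimate for the Cauchy--Riemann operator, $F_j$ is bounded in $\LL^{1/\beta}_\loc$. Since $F_j\to0$ in measure, $F_j\to0$ in $\LL^1_\loc$. This contradicts $|F_j|\wstar3^{-1/2}\lebn$.
\end{proof}

This example relies on concentration. We do not know whether exactly $K$-valued fields can always be found when $\lambda=0$ and $K$ is unbounded with interior points.

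\begin{proposition}
If $\Lambda$ does not span $\V$, then some sequence with $\cala v_j\to0$ in $\WW^{-k,1}_\loc(\Omega)$ generates a Young measure that violates \eqref{jensen}.
\end{proposition}

\begin{proof}
Let $y$ be a unit vector orthogonal to $\Lambda$, and let $\omega=\frac12(\delta_y+\delta_{-y})$. Periodic $\cala$-free fields with mean zero are orthogonal to $y$. So $f(z)=-|z\cdot y|$ is $\cala$-quasiconvex, and $\nu_\omega$ violates \eqref{jensen}.

The operator $(v,g)\mapsto\cala v-\sum_{|\alpha|=k}\partial^\alpha g_\alpha$ has surjective symbol, and hence constant rank. Its wave cone is spanning. Indeed, it projects onto $\V$, and it contains every $(0,g)$ for which the polynomial $\sum\xi^\alpha g_\alpha$ vanishes at the first or at the second coordinate vector. By Theorem~\ref{main} for this operator, $\nu_\omega$, viewed in $\V\times\{0\}$, is generated by solutions $(v_j,g_j)$. Then $g_j\to0$ in $\LL^1$, and $v_j$ is the required sequence.
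\end{proof}

Finally, $\hh^p$ cannot be replaced by $\LL^p$ in (a). By Alberti's theorem \cite{Al}, any sequence of matrix fields $v_j$ that is bounded in $\LL^1$ agrees, outside sets of vanishing measure, with an $\LL^1$-bounded sequence of gradients $\nabla u_j$. Then $\operatorname{curl}v_j=\operatorname{curl}(v_j-\nabla u_j)$, and $v_j-\nabla u_j\to0$ in $\LL^p$ for all $p<1$. So this hypothesis puts no restriction on the Young measure.

\end{document}
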